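\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\parskip \medskipamount
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of cutoff for the Diaconis--Gangolli random walk on contingency tables over $\Z/q\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Diaconis--Gangolli random walk samples a matrix with given row and column sums by changing four entries at a time. Nestoridi and Nguyen proved that on $n\times n$ tables over $\Z/q\Z$ it has cutoff at time $\frac{n^2}{4(1-\cos(2\pi/q))}\log n$, provided that $q$ grows slowly enough with $n$. We give a short, self-contained proof of their theorem, in which the enumeration of eigenvalues is replaced by one elementary lemma applied twice. The same proof removes the restriction on $q$ and bounds the window by $O(n^2q^2)$.
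\end{abstract}

\section{Introduction}
A standard way to sample a bipartite graph with given degrees is to start from one such graph and repeatedly switch the endpoints of two edges. In the adjacency matrix, a switch adds alternating signs to the four corners of a rectangle. Diaconis and Gangolli \cite{DG} discussed the random walk that these moves define on tables with fixed margins. This paper concerns its version modulo an integer $q\ge2$, which for $q=2$ samples a bipartite graph whose degrees have given parities.

\begin{definition}
Fix $r_1,\dots,r_n,c_1,\dots,c_n\in\Z/q\Z$ with $\sum_i r_i=\sum_k c_k$. The set $\Omega$ of contingency tables with these margins consists of the $n\times n$ matrices over $\Z/q\Z$ in which row $i$ sums to $r_i$ and column $k$ sums to $c_k$, for all $i$ and $k$.
\end{definition}

Write $E_{ik}$ for the matrix with a one in position $(i,k)$ and zeros elsewhere. One step of the \emph{Diaconis--Gangolli walk} on $\Omega$ adds the matrix
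\[
A_{ijkl}=E_{ik}-E_{jk}-E_{il}+E_{jl},
\]
where $(i,j,k,l)$ is uniform among the quadruples with $i\ne j$ and $k\ne l$. Exchanging $i$ and $j$ changes the sign of $A_{ijkl}$, so this amounts to choosing a uniform rectangle and a fair sign. Let $P$ be the transition matrix and $U_\Omega$ the uniform measure on $\Omega$. For integers $t\ge0$, the distance from equilibrium is
\[
d(t)=\max_{x\in\Omega}\Vert P^t(x,\cdot)-U_\Omega\Vert_{TV}
=\max_{x\in\Omega}\ \frac12\sum_{z\in\Omega}\Big|P^t(x,z)-\frac1{|\Omega|}\Big|.
\]
Logarithms are natural, and throughout the paper
\[
\theta=1-\cos\frac{2\pi}{q},\qquad \gamma=\frac{4\theta}{n^2}.
\]
We prove the following bounds.

\begin{theorem}\label{main}
For all $n\ge4$, $q\ge2$ and $b\ge0$, and for any margins, the Diaconis--Gangolli walk satisfies the following.
\begin{itemize}
\item[(a)] (Upper bound) If $t\ge(\log n+b)/\gamma$, then $d(t)\le e^{9-3b/4}$.
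\item[(b)] (Lower bound) If $t\le(\log n-b)/\gamma$, then $d(t)\ge1-256e^{-2b}$.
\end{itemize}
\end{theorem}

Thus, for every sequence $q=q(n)\ge 2$, the walk has \emph{cutoff}: the distance falls from near one to near zero at time $\gamma^{-1}\log n$, within a window of length $O(\gamma^{-1})=O(n^2q^2)$. The main theorem of Nestoridi and Nguyen follows at once, with its original constants.

\begin{corollary}[{\cite[Theorem 1.2]{NN}}]\label{cor}
Let $n\ge4$ and $q\ge2$, and put $\kappa=\log\log(16n)\sqrt{\log n}$.
\begin{itemize}
\item[(a)] If $c\ge\frac{640}{\log\log(16n)}$ and $t\ge\frac{n^2}{4\theta}\log n+\frac{n^2}{\theta}c\kappa\log q$, then $d(t)\le q^{-c}$.
\item[(b)] If $c\ge0$ and $t\le\frac{n^2}{4\theta}\log n-\frac{n^2}{4\theta}(c+12)\log q$, then $d(t)\ge1-q^{-c}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take $b=4c\kappa\log q$. Since $\kappa\ge1$ and $c\kappa\ge640$, we get
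$d(t)\le e^9q^{-3c\kappa}\le e^9\,2^{-1280}q^{-c}\le q^{-c}$.
For (b), take $b=(c+12)\log q$ and note that $256q^{-2c-24}\le q^{-c}$.
\end{proof}

\subsection{Literature}
The statistical interest in uniform contingency tables comes from the volume test of Diaconis and Efron \cite{DE}. For tables of nonnegative integers, Hernek \cite{He} analyzed the walk with two rows, and Chung, Graham and Yau \cite{CGY} analyzed a modified walk with large margins. Dyer, Kannan and Mount \cite{DKM} gave a sampler based on polytopes.

Nestoridi and Nguyen \cite{NN} studied the walk over $\Z/q\Z$. Their bounds, restated in Corollary \ref{cor}, give cutoff when $\log q=o(\sqrt{\log n}/\log\log n)$. Fang and Heeszel \cite{FH} treated the opposite regime in continuous time. Using the correlation matrix of one step, they proved cutoff with window $O(n^2q^2)$ when $q\gg n^2$, and they also allowed rectangular tables with comparable sides. Blachar, Hermon and Salez \cite{BHS} recently found a general cutoff criterion for continuous-time walks on abelian groups. It does not locate the cutoff time, and for the present walk its hypothesis holds only when $q\ge n^{1-o(1)}$.

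Our proof shares its framework with \cite{NN}: the reduction to a walk on a group, the $\ell^2$ bound of Diaconis and Shahshahani \cite{DS}, and Wilson's method \cite{Wi} for the lower bound. Sums of cosines serve as test functions in both \cite{NN} and \cite{FH}. In Lemma \ref{key} we choose a coset representative of least weight and average over a base point. This device is familiar from the work of Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} on coboundary expansion. No result of these papers is assumed below.

\subsection{One lemma replaces the enumeration of eigenvalues}
The difficulty in the upper bound is to show that few eigenvalues are close to one. In \cite{NN} the characters are written in a basis of the group and then counted. The count and the resulting sum take six lemmas, which attach a skeleton to each row, distinguish big rows from small ones and odd rows from even ones, and split the sum into four ranges.

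We choose no basis. The quantity ``one minus the eigenvalue'' then arises from the function $1-\cos(2\pi a/q)$ by performing a single operation twice, once for columns and once for rows. The operation is to sum a function over all pairwise differences of $n$ variables. Lemma \ref{key} bounds its effect on a generating function, for an arbitrary finite abelian group. In the second application a whole row is just one group element, so the pattern of entries in a matrix never has to be examined. The negative eigenvalues, which are handled in \cite{NN} by a comparison of quadratic forms, are dealt with by expanding a square.

\section{The walk on the group of tables with zero margins}
Let $G$ be the additive group of $n\times n$ matrices over $\Z/q\Z$ whose rows and columns all sum to zero, and let $U$ be the uniform measure on $G$. Let $X_t\in G$ be the sum of $t$ independent steps $A_{ijkl}$. The set $\Omega$ is a coset of $G$, and the walk started at $x\in\Omega$ is $x+X_t$. Hence
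\[
d(t)=\Vert\PP(X_t\in\cdot)-U\Vert_{TV}.
\]
The following construction will describe the spectrum.

\begin{definition}\label{def:weight}
A \emph{weight} on a finite abelian group $H$ is a function $f:H\to\R$ such that $f(0)=0$ and $f(h)=f(-h)\ge1$ for all $h\ne0$. Given $H$ and $f$, define
\[
H'=H^n/\{(h,\dots,h):h\in H\},\qquad
f'(u)=\frac1{n-1}\sum_{1\le i<j\le n}f(u_i-u_j).
\]
\end{definition}

The function $f'$ is well defined on $H'$, is even, and vanishes at zero. If $u\in H^n$ is not constant and exactly $m$ of its coordinates equal $u_1$, then at least $m(n-m)\ge n-1$ pairs $i<j$ have $u_i\ne u_j$. So $f'$ is a weight on $H'$, and the construction can be repeated. Set
\[
H_0=\Z/q\Z,\qquad f_0(a)=\frac{1-\cos(2\pi a/q)}{\theta},\qquad
(H_1,f_1)=(H_0',f_0'),\qquad (H_2,f_2)=(H_1',f_1').
\]
Since $f_0$ is a weight, so are $f_1$ and $f_2$. Reading a matrix as the list of its rows identifies $H_2$ with the group of $n\times n$ matrices $y$ over $\Z/q\Z$, modulo those of the form $y_{ik}=\alpha_i+\beta_k$. With this identification,
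\begin{equation}\label{eq:f2}
f_2(y)=\frac1{(n-1)^2}\sum_{i<j}\sum_{k<l}f_0(y_{ik}-y_{jk}-y_{il}+y_{jl}).
\end{equation}

\subsection{Characters and the $\ell^2$ bound}
Let $\omega=e^{2\pi\sqrt{-1}/q}$. For an $n\times n$ matrix $y$ over $\Z/q\Z$, define a character of $G$ and the corresponding eigenvalue by
\[
\chi_y(x)=\omega^{\sum_{i,k}x_{ik}y_{ik}},\qquad \lambda_y=\E\,\chi_y(X_1).
\]

\begin{lemma}\label{lm:eigen}
The map $y\mapsto\chi_y$ is an isomorphism from $H_2$ onto the character group of $G$, and $\lambda_y=1-\gamma f_2(y)$.
\end{lemma}

\begin{proof}
Every character of $G$ extends to the finite abelian group $(\Z/q\Z)^{n\times n}$, and therefore has the form $\chi_y$. If $y_{ik}=\alpha_i+\beta_k$, then $\chi_y$ is trivial on $G$, because the margins vanish. Conversely, if $\chi_y$ is trivial on $G$, then evaluating it at the matrices $A_{i1k1}$ gives $y_{ik}=y_{i1}+(y_{1k}-y_{11})$ for all $i,k$. This proves the first claim.

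Since $X_1$ and $-X_1$ have the same law, \eqref{eq:f2} gives
\[
1-\lambda_y=\binom n2^{-2}\sum_{i<j}\sum_{k<l}\theta f_0(y_{ik}-y_{jk}-y_{il}+y_{jl})=\frac{4\theta}{n^2}f_2(y).\qedhere
\]
\end{proof}

The steps are independent, so $\E\,\chi_y(X_t)=\lambda_y^t$. The Cauchy--Schwarz inequality and Parseval's identity now give the usual bound
\begin{equation}\label{eq:l2}
4d(t)^2\le|G|\sum_{x\in G}\Big(\PP(X_t=x)-\frac1{|G|}\Big)^2=\sum_{y\in H_2\setminus\{0\}}\lambda_y^{2t}.
\end{equation}

\subsection{Negative eigenvalues}
The next estimate covers eigenvalues of both signs.

\begin{lemma}\label{lm:abs}
If $n\ge4$, then $|\lambda_y|\le\exp\big(-(1-\frac1n)\gamma f_2(y)\big)$ for every $y\in H_2$.
\end{lemma}

\begin{proof}
If $\lambda_y\ge0$, this follows from $\lambda_y=1-\gamma f_2(y)\le e^{-\gamma f_2(y)}$. Suppose that $\lambda_y<0$. For fixed $i\ne j$, put $z_k=\omega^{y_{ik}-y_{jk}}$. Then
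\[
\sum_{k\ne l}\chi_y(A_{ijkl})=\sum_{k\ne l}z_k\overline{z_l}=\Big|\sum_k z_k\Big|^2-n\ge-n.
\]
Dividing by $n(n-1)$ and averaging over $i\neq j$ gives $\lambda_y\ge-\frac1{n-1}$. Hence $|\lambda_y|\le\frac13<e^{-1}$, while $(1-\frac1n)\gamma f_2(y)=(1-\frac1n)(1-\lambda_y)\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Proof of the lower bound}
We carry out Wilson's argument \cite{Wi} for the function
\[
F(x)=\sum_{i,k=1}^n\cos\frac{2\pi x_{ik}}q.
\]

\begin{proof}[Proof of Theorem \ref{main}(b)]
Note that $0<\gamma\le8/n^2\le1/2$. A step changes any given entry with probability $4/n^2$, and then adds $1$ or $-1$ to it with equal probability. Therefore
\[
\E[F(X_{t+1})\mid X_t]=(1-\gamma)F(X_t),\qquad\text{so}\qquad \mu_t:=\E F(X_t)=n^2(1-\gamma)^t.
\]
A step affects four terms of $F$, each by at most $|\omega-1|=\sqrt{2\theta}$. So the variance of $F(X_{t+1})$ given $X_t$ is at most $32\theta=8\gamma n^2$, and
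\[
\Var F(X_{t+1})\le(1-\gamma)^2\Var F(X_t)+8\gamma n^2.
\]
By induction, $\Var F(X_t)\le8n^2$. The same two recursions, for the stationary walk started from $U$, show that under $U$ the function $F$ has mean zero and variance at most $8n^2$. Two applications of Chebyshev's inequality give
\[
d(t)\ge\PP\big(F(X_t)\ge\mu_t/2\big)-U\big(F\ge\mu_t/2\big)\ge1-\frac{64n^2}{\mu_t^2}.
\]
Now let $\gamma t\le\log n-b$. Then $\gamma^2t\le8n^{-2}\log n\le\log2$, because $n\ge4$. Since $1-\gamma\ge e^{-\gamma-\gamma^2}$ for $0\le\gamma\le1/2$, we obtain $\mu_t\ge ne^b/2$. Hence $d(t)\ge1-256e^{-2b}$.
\end{proof}

\subsection{Proof of the upper bound}
For a weight $f$ on $H$ and a real number $M\ge1$, let
\[
Z_f(M)=\sum_{h\in H\setminus\{0\}}M^{-f(h)}.
\]
If $K\ge M$ and $h\ne0$, then $K^{-f(h)}\le\frac MK M^{-f(h)}$, since $f(h)\ge1$. Consequently,
\begin{equation}\label{eq:decay}
Z_f(M)\le1\quad\Longrightarrow\quad Z_f(K)\le M/K\quad\text{for all }K\ge M.
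\end{equation}
Here is the main step of the paper.

\begin{lemma}\label{key}
Let $f$ be a weight on a finite abelian group $H$, and let $M\ge1$ satisfy $Z_f(M)\le1$. Then $Z_{f'}(L)\le1$ for $L=144M\max\{M,n\}$.
\end{lemma}

\begin{proof}
Represent each nonzero element of $H'$ by a vector $u\in H^n$ that minimizes $W(u)=\sum_i f(u_i)$ within its coset. Let $s\ge1$ be the number of nonzero coordinates of $u$. Keeping only the pairs in which exactly one coordinate is zero gives
\[
\sum_{i<j}f(u_i-u_j)\ge(n-s)W(u).
\]
For each $j$, the vector $(u_i-u_j)_{i=1}^n$ lies in the coset of $u$, so minimality also gives
\[
\sum_{i<j}f(u_i-u_j)=\frac12\sum_{j}\sum_{i}f(u_i-u_j)\ge\frac n2W(u).
\]
Together these show that $f'(u)\ge p_sW(u)$, where $p_s=\max\{1-\frac sn,\frac12\}$. In other words, $L^{-f'(u)}\le\prod_i(L^{p_s})^{-f(u_i)}$. Summing this product over all positions and values of the $s$ nonzero coordinates, we get
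\begin{equation}\label{eq:sum}
Z_{f'}(L)\le\sum_{s=1}^n\binom ns Z_f(L^{p_s})^s\le\sum_{s=1}^n\Big(\frac{en}{s}\,ML^{-p_s}\Big)^s.
\end{equation}
The second inequality uses $\binom ns\le(en/s)^s$ and \eqref{eq:decay}, which applies because $L^{p_s}\ge\sqrt L\ge M$.

The convex function $p\mapsto L^{-p}$ lies below its chord on $[\frac12,1]$, so
\[
L^{-p_s}\le\frac{2p_s-1}{L}+\frac{2(1-p_s)}{\sqrt L}\le\frac1L+\frac{2s}{n\sqrt L}.
\]
Since $L\ge144Mn$ and $\sqrt L\ge12M$, it follows that
\[
\frac{en}{s}\,ML^{-p_s}\le e\Big(\frac{Mn}{L}+\frac{2M}{\sqrt L}\Big)\le e\Big(\frac1{144}+\frac16\Big)<\frac12.
\]
By \eqref{eq:sum}, $Z_{f'}(L)\le\sum_{s\ge1}2^{-s}=1$.
\end{proof}

It remains to estimate $Z_{f_0}$ and to apply the lemma twice.

\begin{proof}[Proof of Theorem \ref{main}(a)]
For integers $1\le a\le q/2$ we have
\[
f_0(a)=\frac{\sin^2(\pi a/q)}{\sin^2(\pi/q)}\ge a.
\]
Indeed, $f_0(1)=1$, and $f_0(2)=4\cos^2(\pi/q)\ge2$ when $q\ge4$. For $a\ge3$, the bounds $\sin(\pi a/q)\ge2a/q$ and $\sin(\pi/q)\le\pi/q$ give $f_0(a)\ge4a^2/\pi^2\ge a$. Hence, for every $q\geq 2$,
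\[
Z_{f_0}(3)\le2\sum_{a\ge1}3^{-a}=1.
\]
Lemma \ref{key} with $M=3$ gives $Z_{f_1}(432n)\le1$. A second application, with $M=432n$, gives
\[
Z_{f_2}\big((5184n)^2\big)\le1.
\]
Put $K=\exp\big(2(1-\frac1n)\gamma t\big)$. If $K\ge(5184n)^2$, then \eqref{eq:l2}, Lemma \ref{lm:abs} and \eqref{eq:decay} yield
\[
d(t)^2\le Z_{f_2}(K)\le(5184n)^2/K.
\]
For smaller $K$, the bound $d(t)^2\le(5184n)^2/K$ holds because $d(t)\le1$. Therefore, when $\gamma t\ge\log n+b$,
\[
d(t)\le5184\,n\,e^{-(1-1/n)(\log n+b)}\le5184\,n^{1/n}e^{-3b/4}\le e^{9-3b/4},
\]
where we used $n^{1/n}\le\sqrt2$ for $n\ge4$ and $5184\sqrt2<8000<e^9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS}
G.~Blachar, J.~Hermon and J.~Salez.
\newblock Cutoff on abelian groups.
\newblock arXiv:2611.23180, 2026.

\bibitem{CGY}
F.~R.~K. Chung, R.~L. Graham and S.-T. Yau.
\newblock On sampling with Markov chains.
\newblock {\em Random Structures Algorithms}, 9:55--77, 1996.

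\bibitem{DE}
P.~Diaconis and B.~Efron.
\newblock Testing for independence in a two-way table: new interpretations of the chi-square statistic.
\newblock {\em Ann. Statist.}, 13:845--874, 1985.

\bibitem{DG}
P.~Diaconis and A.~Gangolli.
\newblock Rectangular arrays with fixed margins.
\newblock In {\em Discrete Probability and Algorithms}, IMA Vol. Math. Appl. 72, pages 15--41. Springer, 1995.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem{DKM}
M.~Dyer, R.~Kannan and J.~Mount.
\newblock Sampling contingency tables.
\newblock {\em Random Structures Algorithms}, 10:487--506, 1997.

\bibitem{FH}
Z.~Fang and A.~Heeszel.
\newblock Cutoff for contingency table and torus random walks with low incremental correlations.
\newblock arXiv:2407.16203, 2024.

\bibitem{He}
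D.~Hernek.
\newblock Random generation of $2\times n$ contingency tables.
\newblock {\em Random Structures Algorithms}, 13:71--79, 1998.

\bibitem{LM}
N.~Linial and R.~Meshulam.
\newblock Homological connectivity of random 2-complexes.
\newblock {\em Combinatorica}, 26:475--487, 2006.

\bibitem{MW}
R.~Meshulam and N.~Wallach.
\newblock Homological connectivity of random $k$-dimensional complexes.
\newblock {\em Random Structures Algorithms}, 34:408--417, 2009.

\bibitem{NN}
E.~Nestoridi and O.~Nguyen.
\newblock On the mixing time of the Diaconis--Gangolli random walk on contingency tables over $\Z/q\Z$.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(2):983--1001, 2020. Numbering follows arXiv:1808.06157.

\bibitem{Wi}
D.~B. Wilson.
\newblock Mixing times of lozenge tiling and card shuffling Markov chains.
\newblock {\em Ann. Appl. Probab.}, 14:274--325, 2004.

\end{thebibliography}
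\end{document}
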